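\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cont}{\operatorname{Cont}_0^G}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Translated points of symmetric contactomorphisms]
{A Lusternik--Schnirelmann estimate for translated points of symmetric contactomorphisms of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Let $V$ be a unitary representation of a compact Lie group $G$. We bound from below the number of orbits of translated points of a contactomorphism of the unit sphere of $V$ that is equivariantly isotopic to the identity. The action need not be free. The bound reduces to Sandon's for the antipodal action, and it is asymptotically optimal for every representation. We determine when it is positive, and show that otherwise all large multiples of $V$ carry equivariant contactomorphisms without translated points. In particular, translated points exist for all representations without invariant vectors if and only if $G$ is solvable.
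\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $V$ be a Hermitian vector space of complex dimension $n\geq1$. Its unit sphere $S(V)$ carries the contact form $\alpha=xdy-ydx$, whose Reeb orbits are the circles $\{e^{i\theta}q\}$. A \textbf{translated point} of a contactomorphism $\phi$, with $\phi^{\ast}\alpha=e^{\nu}\alpha$, is a point $q$ such that $\nu(q)=0$ and $\phi(q)$ lies on the Reeb orbit of $q$.

Suppose that a compact Lie group $G$ acts unitarily on $V$, and let $\Cont(V)$ be the group of contactomorphisms of $S(V)$ that are isotopic to the identity through $G$-equivariant contactomorphisms. We write $\tau(V)$ for the least number of $G$-orbits of translated points of an element of $\Cont(V)$, and $\crit(V)$ for the least number of critical $G$-orbits of a smooth invariant function on $S(V)$. The sum of $k$ copies of $V$ is denoted by $V^k$, and the subspace fixed by a subgroup $H$ by $V^H$. We call $V$ \textbf{admissible} if $G$ has closed subgroups $H\lhd K$ such that $K/H$ has prime order, $V^H\neq0$ and $V^K=0$. Our main result is the following.

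\begin{thm}\label{main}
Let $V\neq0$ be a unitary representation of a compact Lie group $G$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The limit $\gamma(V)=\lim_{k\to\infty}\crit(V^k)/k$ exists, and every $\phi\in\Cont(V)$ has at least $\gamma(V)$ orbits of translated points. This bound is asymptotically optimal:
$$
k\,\gamma(V)\;\leq\;\tau(V^k)\;\leq\;\crit(V^k)\;=\;k\,\gamma(V)+o(k).
$$
\item If $V$ is admissible, with $H$ as above, then $\gamma(V)\geq 2\dim_{\C}V^H/(1+\dim G)>0$.
\item If $V$ is not admissible, then for all sufficiently large $k$ some element of $\Cont(V^k)$ has no translated point.
\end{enumerate}
\end{thm}

For $G=\{\pm1\}$, parts (i) and (ii) give the theorem of Sandon \cite{San} that a contactomorphism of $\R P^{2n-1}$ contact isotopic to the identity has at least $2n$ translated points. For the circle acting by scalars they give the $n$ fixed points of Fortune and Weinstein \cite{FW} for Hamiltonian diffeomorphisms of $\C P^{n-1}$. Sandon conjectured in \cite{San} that translated points are at least as many as the critical points that a function must have. With symmetry this would read $\tau=\crit$, and part (i) shows that it is true to leading order in $k$ for every representation. Parts (ii) and (iii) identify the groups that force translated points to exist.

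\begin{cor}\label{solv}
A compact Lie group $G$ is solvable if and only if, for every unitary representation $V\neq0$ with $V^G=0$, every element of $\Cont(V)$ has a translated point.
\end{cor}

The earlier results on quotients of spheres concern free actions. For the trivial group, two translated points were claimed in \cite{San} in the generic case. Gootjes-Dreesbach found a gap in the argument (see \cite{Cant}), and Cant \cite{Cant} proved that in fact $\tau(\C^n)=0$ for $n\geq2$. The theorem on projective spaces was extended to lens spaces by Granja, Karshon, Pabiniak and Sandon \cite{GKPS}, and the sharp bound there is due to Allais.

\begin{thm}[\cite{All}]\label{lens}
If $G$ is a non-trivial finite cyclic group acting freely on $S(V)$, then $\tau(V)=2n$.
\end{thm}

The recent Floer theoretic work of Cant, Kilgore and Zhang \cite{CKZ} treats many other contact manifolds, again with free actions. Applied to the action of $K/H$ on $S(V^H)$, Theorem \ref{lens} already shows that $\tau(V)>0$ when $V$ is admissible. What is new in Theorem \ref{main} is the general count, its optimality, and the converse (iii). The count can be much larger than what one finds on fixed subspheres, as the next statement shows.

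\begin{cor}\label{cyclic}
Let $G$ be generated by an element $g\in U(n)$ of prime power order, whose eigenvalues have orders $1<d_1\leq\dots\leq d_n$. Then
$$
\tau(\C^n)\;\geq\;2\sum_{j=1}^n\frac{d_1}{d_j}.
$$
If the eigenvalues are $-1$ with multiplicity $a\geq2$ and $i$ with multiplicity $b\geq1$, then
$$
2a+b\;\leq\;\tau(\C^{a+b})\;\leq\;2a+b+3.
$$
\end{cor}

In the last example Theorem \ref{lens} gives only $2a$ orbits, while the bound $2n$ of the free case is false as soon as $b>3$.

Part (iii) also shows the limits of the theorem of Ekeland and Hofer \cite{EH}, according to which the time-1 map of an odd Hamiltonian isotopy of $\C^n$ has a leafwise intersection on the unit sphere. Lifting our examples to $V^k$ and cutting off the Hamiltonian, we see that the analogous statement fails for every non-solvable group, in a representation where only the origin is fixed. Genericity does not help, since having no translated point is a $\mathcal{C}^1$-open condition.

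Theorem \ref{main} does not compute $\tau(V)$ for each individual $V$, and some restriction on $k$ is needed in (iii). Indeed, if $\dim_{\C}V^H=1$ for some $H$, then $S(V^H)$ is a Reeb orbit preserved by $\phi$, and $\nu$ vanishes somewhere on it. This happens for $H=A_4$ when $V$ is the sum of the irreducible representations of $A_5$ of dimensions $4$ and $5$, which is not admissible. We do not know whether such circles are the only obstruction to taking $k=1$.

The lower bound is proved with the homogeneous generating functions of Givental \cite{Giv} and Th\'eret \cite{Th}, as in \cite{San,GKPS,All}. These works follow a cohomological index of the sublevel sets, combined in \cite{All} with Lusternik--Schnirelmann category. We keep track instead of equivariant maps. If $J$ is the join of the orbits of translated points, we find a compact $G$-space $Y$ and an equivariant map $Y\ast S(V)\to Y\ast J$. This map can be iterated, and in the limit $Y$ no longer matters. For the upper bound we turn equivariant maps into functions with few critical orbits, merging critical points in the manner of Takens \cite{Tak}. For part (iii) we start from a product of many copies of one map, rotated by angles spread around the circle. Each translated point lies in one factor, and we remove it with the help of another factor.

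The topological input for (iii) is Oliver's construction of actions on discs \cite{Ol}. Its role in Borsuk--Ulam theory, where it also singles out the solvable groups, is known from the work of Bartsch, Clapp and Puppe \cite{BCP}, and the notion of admissibility comes from Bartsch \cite{Ba2}. Corollary \ref{cyclic} uses a $K$-theoretic argument found in \cite{Ba1,St}, and maps constructed by Stolz \cite{St}.

Section \ref{bg} collects the preliminaries, including the estimates for $\gamma$, and Section \ref{gf} deals with generating functions. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections \ref{lower} and \ref{upper}, and part (iii) in Section \ref{none}.

\section{Preliminaries}\label{bg}

All subgroups are closed. The words orbit, invariant and equivariant refer to $G$ unless another group is named. We use freely averaging, equivariant tubular neighborhoods and the finiteness of the number of orbit types in a representation \cite{tD}. We also use Wasserman's theorem \cite{Wa} that a smooth invariant function on a closed manifold can be $\mathcal{C}^1$-approximated by smooth invariant functions with finitely many critical orbits.

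The real inner product of $V$ is $\langle\cdot,\cdot\rangle$, and its symplectic form is $\omega=\langle i\,\cdot,\cdot\rangle$. The \textit{lift} of a contactomorphism $\phi$ is the map $\Phi:V\to V$ given by
$$
\Phi(rq)=r\,e^{-\nu(q)/2}\,\phi(q),\qquad r\geq0,\quad q\in S(V).
$$
The lifts are exactly the symplectomorphisms of $V\smallsetminus\{0\}$ that commute with positive dilations, extended by $\Phi(0)=0$. A point $q$ is translated if and only if $\Phi(q)=e^{i\theta}q$ for some $\theta\in\R/2\pi\Z$, called its \textit{shift}. For equivariant $\phi$ the shift is constant on each orbit of translated points.

A function $F$ on a vector space is \textit{homogeneous} if $F(\lambda x)=\lambda^2F(x)$ for all $\lambda>0$. If it is smooth away from $0$, then it is $\mathcal{C}^1$ with Lipschitz gradient. For a homogeneous $\mathcal{C}^1$ function, Euler's identity shows that a unit vector $x$ is a critical point with value $c$ of the restriction of $F$ to the sphere if and only if $\nabla F(x)=2cx$.

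For compact metrizable $G$-spaces we write $X\to X'$ to say that an equivariant map exists. The join $X\ast X'$ is associative and commutative, has the empty set as unit, and satisfies $S(U)\ast S(U')=S(U\oplus U')$. An invariant partition of unity gives the following fact.

\begin{lemma}\label{cover}
If $X$ is covered by invariant open sets that map equivariantly to $X_0,\dots,X_r$ respectively, then $X\to X_0\ast\dots\ast X_r$.
\end{lemma}

\begin{defi}
The \textbf{genus} $\gen(X)$ is the least $r$ such that $X\to O_1\ast\dots\ast O_r$ for some orbits $O_1,\dots,O_r$ in $S(V)$.
\end{defi}

The genus is monotone under equivariant maps and subadditive under joins. By Lemma \ref{cover} it is finite for $S(V)$, and so for all closed invariant subsets of the spheres $S(V^k)$. The sequence $g_k=\gen(S(V^k))$ is subadditive, and from now on we define
$$
\gamma(V)=\lim_{k\to\infty}\frac{g_k}{k}.
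$$
We will see in Section \ref{upper} that this is the limit in Theorem \ref{main}. Every orbit in $S(V^k)$ maps to an orbit in $S(V)$, by normalizing a non-zero coordinate. Hence $V$ and $V^k$ define the same genus, and $\gamma(V^k)=k\,\gamma(V)$.

\begin{lemma}\label{est}
\textup{(a)} If $V$ is admissible, then $\gamma(V)\geq2\dim_{\C}V^H/(1+\dim G)$.

\textup{(b)} In the situation of Corollary \ref{cyclic}, $\gamma(\C^n)\geq2\sum_jd_1/d_j$.
\end{lemma}

\begin{proof}
Suppose that $S(V^k)\to O_1\ast\dots\ast O_r$.

(a) Taking $H$-fixed points gives a $K/H$-equivariant map from $S((V^H)^k)$ to $O_1^H\ast\dots\ast O_r^H$. The target is a finite complex of dimension less than $r(1+\dim G)$, on which $K/H$ acts freely because $V^K=0$. By Dold's theorem \cite{Do} an $m$-connected space has no equivariant map to a free complex of dimension at most $m$. Thus $r(1+\dim G)\geq2k\dim_{\C}V^H$.

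(b) All stabilizers in $S(V)$ are contained in $\langle g^{d_1}\rangle$, so each $O_j$ maps to $G/\langle g^{d_1}\rangle=\Z/d_1$. Let $L$ be the line on which $g$ acts by $\zeta=e^{2\pi i/d_1}$, and let $s=\lceil r/2\rceil$. The join of $r$ copies of $\Z/d_1$ is a free $\Z/d_1$-complex of dimension at most $2s-1$, so it maps to $S(L^s)$. Hence $S(V^k)\to S(L^s)$. By the Gysin sequence, the kernel of $R(G)\to K_G(S(U))$ is generated by the Euler class $\lambda_{-1}(U)$, for any representation $U$. So $\lambda_{-1}(V)^k$ divides $(1-L)^s$ in the representation ring $R(G)$, and $\det(1-g)^k$ divides $(1-\zeta)^s$ in the algebraic integers. If $\lambda$ is a root of unity whose order $d>1$ is a power of the prime $p$, the $p$-adic valuation of $1-\lambda$ is $p/((p-1)d)$. Therefore $s/d_1\geq k\sum_j1/d_j$, and we let $k\to\infty$.
\end{proof}

The link between admissibility and solvability is given by the next two lemmas; compare \cite{BCP,Ba2}.

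\begin{lemma}\label{chain}
If $V^H\neq0$ and $V^K=0$ for subgroups $H\lhd K$ with $K/H$ solvable, then $V$ is admissible.
\end{lemma}

\begin{proof}
There is a subnormal series from $H$ to $K$ whose quotients are circles or have prime order. Passing to the step at which the fixed space becomes zero, we only need to treat the case where $K/H$ is a circle. It acts on $V^H$ with non-zero weights, so a subgroup of large prime order fixes no non-zero vector of $V^H$.
\end{proof}

\begin{lemma}\label{nonsolv}
A non-solvable group $G$ has a non-admissible representation $V\neq0$ with $V^G=0$.
\end{lemma}

\begin{proof}
We may replace $G$ by a quotient. If the identity component $G_0$ is a torus, we pass to the finite group $G/G_0$ and let $L$ be the last term of its derived series. Otherwise we divide by the center of $G_0$ and let $L$ be the new identity component, which is semisimple. In both cases $L$ is a non-trivial, perfect, open and normal subgroup.

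We use three standard facts on the space of subgroups with the Hausdorff metric \cite[Sections I.5 and IV.3]{tD}. It is compact; subgroups close to $H$ are conjugate to subgroups of $H$; and a semisimple group is not a limit of proper subgroups. By the first and third, the set $\F$ of subgroups not containing $L$ is compact. For $H\in\F$ the group $L$ acts non-trivially on $G/H$. By the Peter--Weyl theorem there is an irreducible representation $V_H$ with a non-zero $H$-fixed vector on which $L$ acts non-trivially, and $(V_H)^L=0$ because $L$ is normal. By the second fact and compactness, a finite sum $V$ of such representations satisfies $V^H\neq0$ exactly for $H\in\F$. If $K\supset L$ and $K/H$ is abelian, then $H\supset L$. So $V$ is not admissible.
\end{proof}

\section{Homogeneous generating functions}\label{gf}

We need to pass from functions to contactomorphisms and back. The constructions are those of \cite{Th,San}, and we go through them to see that they respect any unitary symmetry.

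\begin{lemma}\label{small}
Let $U=U_0\oplus\dots\oplus U_m$ be a sum of unitary representations, and let $\theta_0,\dots,\theta_m\in\R$. Let $P$ be an invariant homogeneous function on $U$, smooth away from $0$, with $\Lip(\nabla P)<2$. Then there is an element of $\Cont(U)$ whose translated points with shift $\theta$ are in equivariant bijection with the solutions $x\in S(U)$ of
\begin{equation}\label{tp}
\cos\Big(\frac{\theta-\theta_j}{2}\Big)\,\nabla_{x_j}P(x)=2\sin\Big(\frac{\theta-\theta_j}{2}\Big)\,x_j,\qquad j=0,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
By the contraction principle the maps $x\mapsto x\pm\frac{i}{2}\nabla P(x)$ are diffeomorphisms of $U\smallsetminus\{0\}$. For a real linear map $A$, the maps $1+iA$ and $1-iA$ pull $\omega$ back to the same form if and only if $A$ is symmetric. Therefore
$$
\sigma_P\big(x-\tfrac{i}{2}\nabla P(x)\big)=x+\tfrac{i}{2}\nabla P(x)
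$$
defines a symplectomorphism that commutes with $G$ and with dilations. It is joined to the identity by the maps $\sigma_{tP}$. Let $T$ act on $U_j$ by $e^{i\theta_j}$. Then $T\circ\sigma_P$ is the lift of an element of $\Cont(U)$. For $z=x-\frac{i}{2}\nabla P(x)$, multiplying the $j$-th component of the equation $T\sigma_P(z)=e^{i\theta}z$ by $e^{-i(\theta+\theta_j)/2}$ gives (\ref{tp}).
\end{proof}

For $m=0$ the solutions of (\ref{tp}) are the critical points of $P$ on the sphere. Since a small multiple of any function satisfies the Lipschitz bound, we obtain
\begin{equation}\label{taucrit}
\tau(V)\leq\crit(V).
\end{equation}

A \textit{generating function} for a lift $\Phi$ will be an invariant homogeneous function $F(x;\xi)$ on $V\times V^N$, with Lipschitz gradient, such that $(x;\xi)\mapsto(x,\nabla_xF)$ is a bijection
$$
\Sigma_F=\{\nabla_{\xi}F=0\}\;\longrightarrow\;\Big\{\Big(\frac{z+\Phi(z)}{2},\;i\big(z-\Phi(z)\big)\Big)\;\Big|\;z\in V\Big\}.
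$$
Thus $z=x-\frac{i}{2}\nabla_xF$ defines a continuous bijection from $\Sigma_F$ to $V$, commuting with $G$ and with dilations.

\begin{prop}\label{exist}
The lift of every element of $\Cont(V)$ has a generating function.
\end{prop}

\begin{proof}
Suppose first that $\Lip(\Phi-\mathrm{id})<1$. Then $x=(z+\Phi(z))/2$ is a bi-Lipschitz change of variable, and $X(x)=i(z-\Phi(z))$ is an equivariant Lipschitz vector field that commutes with dilations. Away from $0$ it is smooth, and its derivative is symmetric by the observation in the previous proof. Hence $X$ is the gradient of $F(x)=\frac12\langle X(x),x\rangle$, which is a generating function with $N=0$.

Subdividing an isotopy writes any lift as a composition of such maps. It is thus enough to check Th\'eret's composition formula: if $F$ and $F'$ generate $\Phi$ and $\Psi$, then
$$
F''(x;a,b,\xi,\xi')=F(a;\xi)+F'(b;\xi')-2\langle i(a-x),b-x\rangle
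$$
generates $\Psi\circ\Phi$. The derivatives in $\xi$ and $\xi'$ vanish exactly when $(a;\xi)\in\Sigma_F$ and $(b;\xi')\in\Sigma_{F'}$. Let $z$ and $w$ be the corresponding points of $V$. The derivatives in $a$ and $b$ then vanish exactly when
$$
z-\Phi(z)=2x-w-\Psi(w),\qquad w-\Psi(w)=z+\Phi(z)-2x,
$$
that is, when $w=\Phi(z)$ and $2x=z+\Psi(\Phi(z))$. At such a point $\nabla_xF''=\nabla_aF+\nabla_bF'=i\big(z-\Psi(\Phi(z))\big)$.
\end{proof}

\section{Translated points for equivariant contactomorphisms of $S(V)$}\label{lower}

In this section we prove that $\tau(V)\geq\gamma(V)$. Let $\phi\in\Cont(V)$ have finitely many orbits $O_1,\dots,O_r$ of translated points, with $r\geq0$, and put $J=O_1\ast\dots\ast O_r$.

\begin{prop}\label{join}
There is a closed invariant subset $Y$ of some $S(V^N)$, possibly empty, such that $Y\ast S(V)\to Y\ast J$.
\end{prop}

\begin{proof}
Composing $\phi$ with the Reeb flow adds a constant to the shifts and does not change the translated points. We may therefore assume that $\pi$ is not a shift. Let $F$ be a generating function for the lift $\Phi$. For $s\in\R$ let $f_s$ be the restriction of $F(x;\xi)-s|x|^2$ to $S(V\oplus V^N)$, and let $X_s=\{f_s\leq0\}$. These sets increase with $s$.

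Let $Z_s$ be the set of critical points of $f_s$ with value $0$. It consists of the unit vectors in $\Sigma_F$ at which $\nabla_xF=2sx$. In terms of $z$ this equation is $i(z-\Phi(z))=s(z+\Phi(z))$, or $\Phi(z)=e^{i\theta}z$ with $\tan(\theta/2)=s$. So $Z_s$ is equivariantly homeomorphic to the union of the $O_j$ with shift $2\arctan s$, and each $O_j$ occurs for exactly one $s$. Let $J_s$ be the join of the orbits in $Z_s$.

Fix $s$. Take disjoint open tubular neighborhoods of the orbits in $Z_s$, and a closed invariant neighborhood $\mathcal{U}$ of $Z_s$ inside their union. For small $\epsilon>0$ the time-1 map of the negative gradient flow of $f_s$ sends $\{f_s\leq\epsilon\}\smallsetminus\mathcal{U}$ into $\{f_s\leq-\epsilon\}$. Since $|x|\leq1$ we have $X_{s+\epsilon}\subset\{f_s\leq\epsilon\}$ and $\{f_s\leq-\epsilon\}\subset X_{s-\epsilon}$. Lemma \ref{cover} now gives
$$
X_b\to X_a\ast J_s\qquad\text{whenever}\quad s-\epsilon\leq a\leq b\leq s+\epsilon.
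$$
We use this once around each of the finitely many $s$ with $Z_s\neq\emptyset$, and cover the rest of a compact interval by finitely many intervals on which $J_s$ is empty. We obtain
\begin{equation}\label{cross}
X_b\to X_a\ast J\qquad\text{for all }a\leq b.
\end{equation}

It remains to look at large $|s|$. Put $F^0(\xi)=F(0;\xi)$. A critical point $\xi$ of $F^0$ gives a point $(0;\xi)$ of $\Sigma_F$, for which $z+\Phi(z)=0$. As $\pi$ is not a shift we get $z=0$, and hence $\xi=0$. So $0$ is a regular value of $F^0$ on $S(V^N)$. For small $\eta>0$ the subsets $Y=\{F^0\leq-\eta\}$ and $Y^+=\{F^0\leq\eta\}$ of $S(V^N)$ therefore satisfy $Y^+\to Y$. Because $\nabla F$ is Lipschitz, there is a constant $C>0$ with
$$
|F(x;\xi)-F^0(\xi)|\leq\Lip(\nabla F)\,|x|\,(|x|+|\xi|)\leq\eta|\xi|^2+C|x|^2.
$$
This shows that $Y\ast S(V)\subset X_C$. It also shows that $F^0(\xi)+|x|^2\leq\eta|\xi|^2$ on $X_{-C-1}$, so that $\xi\neq0$ and $\xi/|\xi|\in Y^+$ there. Thus $X_{-C-1}\to Y$, and the result follows from (\ref{cross}).
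\end{proof}

Since the join is associative and commutative, we can apply the proposition to one factor $S(V)$ at a time:
$$
S(V^k)\subset Y\ast S(V)^{\ast k}\to Y\ast S(V)^{\ast(k-1)}\ast J\to\dots\to Y\ast J^{\ast k}.
$$
Hence $g_k\leq\gen(Y)+kr$ for all $k$, and $r\geq\gamma(V)$. We have proved that
\begin{equation}\label{gammatau}
\tau(V)\geq\gamma(V).
\end{equation}

\section{Contactomorphisms with few translated points}\label{upper}

The optimality of (\ref{gammatau}) comes from the following converse to the Lusternik--Schnirelmann inequality.

\begin{prop}\label{few}
Let $U\neq0$ be a unitary representation with $S(U)\to O_1\ast\dots\ast O_r$, where the $O_j$ are orbits in $S(V)$. Then $\crit(V\oplus U\oplus V)\leq r+2\crit(V)$.
\end{prop}

We need two lemmas about a closed $G$-manifold $M$.

\begin{lemma}\label{plateau}
If $M$ is covered by invariant open sets $M_1,\dots,M_r$, there is a smooth invariant function $h:M\to[0,r]$ whose critical set is a union of compact invariant sets $Z_j\subset M_j$, with $h=j-1$ on $Z_j$.
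\end{lemma}

\begin{proof}
Let $(\rho_j)$ be a smooth invariant partition of unity subordinate to the cover. By Sard's theorem we can choose $\delta_j\in(0,\frac{1}{2r})$ so that $(\delta_j)_{j\in I}$ is a regular value of $(\rho_j)_{j\in I}$ for every set of indices $I$. For small $\eta\in(0,\frac{1}{2r})$ all points of $\prod_{j\in I}[\delta_j,\delta_j+\eta]$ are regular values as well. Let $\beta_j$ be a smooth function of $\rho_j$ that equals $1$ for $\rho_j\leq\delta_j$, equals $0$ for $\rho_j\geq\delta_j+\eta$, and has negative derivative in between. Put
$$
h=\beta_1+\beta_1\beta_2+\dots+\beta_1\cdots\beta_r.
$$
At any point some $\rho_j$ is at least $1/r$, so there is a first index $j$ with $\beta_j=0$. There $d\beta_j=0$, and $dh$ is a combination of $d\beta_1,\dots,d\beta_{j-1}$ with positive coefficients. Among these differentials, those with $\beta_l=1$ vanish and the others are linearly independent. So the critical set is the union of the sets $Z_j=\{\beta_1=\dots=\beta_{j-1}=1,\;\beta_j=0\}$.
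\end{proof}

The second lemma is a form of a smoothing argument of Takens \cite{Tak}.

\begin{lemma}\label{smooth}
Let $Q\subset M$ be a finite union of orbits, and $f$ a continuous invariant function that is $\mathcal{C}^1$ without critical points on $M\smallsetminus Q$. Then some smooth invariant function on $M$ has no critical point outside $Q$.
\end{lemma}

\begin{proof}
Choose a smooth invariant vector field $X$ on $M\smallsetminus Q$ with $Xf>0$. It suffices to find a smooth function $b$ on $M$ with $Xb>0$, since we can then average it. After an approximation in the fine $\mathcal{C}^1$ topology on $M\smallsetminus Q$ we may suppose that $f$ is smooth there. We no longer need its invariance, but only that $f(Q)$ is finite.

Let $\mathcal{B}$ be the convex cone of smooth functions $b$ on $M$ with $Xb\geq0$. Any sequence in $\mathcal{B}$ can be summed in $\mathcal{B}$ with sufficiently small positive coefficients. It is therefore enough to find, for each $y\notin Q$, some $b\in\mathcal{B}$ with $Xb(y)>0$. If $f(y)\notin f(Q)$ we take $b=\lambda\circ f$, where $\lambda$ is non-decreasing, locally constant near $f(Q)$, and has positive derivative at $f(y)$. Summing countably many of these gives $b_0\in\mathcal{B}$ with $Xb_0>0$ outside $f^{-1}(f(Q))$.

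If $f(y)\in f(Q)$, take coordinates $(t,v)$ centered at $y$ with $t=f-f(y)$ and $Xv=0$. Let $b_1=\lambda(t)\chi(v)$, where $\lambda$ and $\chi$ have small supports, $\lambda(t)=t$ near $0$, $\chi\geq0$ and $\chi(0)>0$. Then $Xb_1(y)>0$, and $Xb_1\geq0$ outside a compact set disjoint from $f^{-1}(f(Q))$. So $b=b_0+\epsilon b_1$ works for small $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
The hypothesis gives an invariant open cover $M_1,\dots,M_r$ of $S(U)$ and equivariant maps $\pi_j:M_j\to O_j$. Let $h$ and $Z_j$ be as in Lemma \ref{plateau}; we ignore the indices with $Z_j=\emptyset$. Shrinking $M_j$ around $Z_j$, we can make $\pi_j$ smooth: approximate it as a map to $V$, average, and retract to $O_j$.

Choose invariant functions $h_-<-1$ and $h_+>r+1$ on $S(V)$, each with $\crit(V)$ critical orbits. Extend $h_-$, $h$ and $h_+$ homogeneously, and consider on $M=S(V\oplus U\oplus V)$ the $\mathcal{C}^1$ function
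$$
f(u,z,w)=h_-(u)+h(z)+h_+(w).
$$
At a critical point with value $c$, every non-zero component is a multiple of a critical point with value $c$ of the corresponding function. The three functions have disjoint ranges on their spheres. Hence the critical set of $f$ consists of the $Z_j$ and of $2\crit(V)$ further orbits. We will collapse each $Z_j$ to one orbit, working inside the set $\Omega_j=\{|f-(j-1)|<1/2\}$. These sets are disjoint and contain no other critical points.

Choose $a_j,b_j>0$ with $a_j^2+b_j^2=1$ such that $f=j-1$ at the points $p_j(o)=(a_jo,0,b_jo)$, $o\in O_j$. These points form an orbit $Q_j$. Put
$$
\iota(z,t)=\cos t\;p_j(\pi_j(z))+\sin t\;(0,z,0),\qquad C_j^{\,t}=\iota\big(Z_j\times[0,t]\big).
$$
The compact invariant set $C_j=C_j^{\pi/2}$ contains $Q_j$ and $Z_j$, and $f=j-1$ on it. We claim that there is an equivariant diffeomorphism $\kappa_j:M\smallsetminus Q_j\to M\smallsetminus C_j$ equal to the identity outside a compact subset of $\Omega_j$.

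First, $\iota$ embeds $M_j\times(0,\pi)$, since $z$ and then $\cos t$ can be recovered smoothly from $\iota(z,t)$. Fix a small $\eta>0$. Multiply $-\partial_t$ by an invariant cut-off function equal to $1$ on $Z_j\times[\eta,\pi/2]$, and extend the result to an invariant vector field supported in $\Omega_j\smallsetminus Q_j$. Its flow at time $\pi/2-\eta$ takes $C_j$ to $C_j^{\,\eta}$.

Next, $C_j^{\,\eta}$ is a union of geodesic segments normal to $Q_j$. Let $E$ be the radial Euler field on the tubular neighborhood of $Q_j$ of radius $3\eta$. Let $\mu\geq0$ be a smooth invariant function that vanishes exactly on $C_j^{\,\eta}$ and equals $1$ at distance at least $3\eta/2$ from $Q_j$. The trajectories of $E$ and of $\mu E$ starting at distance $2\eta$ exist for all negative times. In the tube of radius $2\eta$ they sweep out the complements of $Q_j$ and of $C_j^{\,\eta}$ respectively. Matching them gives an equivariant diffeomorphism $M\smallsetminus Q_j\to M\smallsetminus C_j^{\,\eta}$, which proves the claim.

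Let $\kappa$ be the composition of the $\kappa_j$. As $y$ tends to $Q_j$ the point $\kappa(y)$ tends to $C_j$, so $f\circ\kappa$ extends continuously to $M$. Outside the $Q_j$ and the critical orbits of $h_{\pm}$ it is $\mathcal{C}^1$ without critical points. Lemma \ref{smooth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
By (\ref{gammatau}), (\ref{taucrit}) and Proposition \ref{few}, for $k\geq3$ we have
$$
k\,\gamma(V)=\gamma(V^k)\leq\tau(V^k)\leq\crit(V^k)\leq g_{k-2}+2\crit(V).
$$
The right-hand side is $k\,\gamma(V)+o(k)$, so the two definitions of $\gamma(V)$ agree. The first two inequalities hold for all $k\geq1$, which proves (i). Part (ii) is Lemma \ref{est}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cyclic}]
The lower bounds follow from (\ref{gammatau}) and Lemma \ref{est}(b). Stolz \cite{St} proved that the level of $\R P^{2b-1}$ is at most $b+3$. This means that there is a continuous map $\psi:S(\C^b)\to S^{b+2}$ with $\psi(iz)=-\psi(z)$. Write $\C^{a+b}=V\oplus U\oplus V$, where $V$ is a line on which $g=-1$. Then $\crit(V)=2$, and $\psi$ shows that $S(U)$ maps to a join of $2(a-2)+b+3$ orbits of $S(V)$. Proposition \ref{few} and (\ref{taucrit}) give the upper bound.
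\end{proof}

\section{Contactomorphisms without translated points}\label{none}

In this section $V$ is not admissible. Let $\F$ be the set of subgroups $H$ with $V^H\neq0$, and $\I\subset\F$ the set of stabilizers of non-zero vectors in the representations $V^k$. For $H\in\F$ let $\overline{H}$ be the pointwise stabilizer of $V^H$. It is the smallest member of $\I$ containing $H$. We use the following theorem of Oliver.

\begin{thm}[\cite{Ol}]\label{oliver}
Consider a non-empty family of subgroups of a compact Lie group $G$ that is closed under conjugation, passage to subgroups and Hausdorff limits. Assume that it is separating: if it contains $H$, and $H\lhd K$ with $K/H$ solvable, then it contains $K$. Then $G$ acts smoothly on a closed disc $D$ so that $D^H$ is a disc for $H$ in the family and is empty otherwise.
\end{thm}

The family $\F$ is closed under limits because $S(V)$ is compact, and it is separating by Lemma \ref{chain}. We first place Oliver's disc, up to homotopy, in one of our spheres.

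\begin{lemma}\label{complex}
Some $S(V^k)$ contains a compact invariant semialgebraic set $A$ such that $A^H$ is contractible for all $H\in\F$.
\end{lemma}

\begin{proof}
The disc $D$ given by Theorem \ref{oliver} for $\F$ is a finite $G$-CW complex \cite{Il}. Replace, in order of increasing dimension, each cell $G/H\times B^d$ by $G/\overline{H}\times B^d$. The attaching maps descend, because a point with stabilizer in $\I$ that is fixed by $H$ is fixed by $\overline{H}$. We get a finite complex $\overline{D}$ with stabilizers in $\I$, and a quotient map $q:D\to\overline{D}$ through which every equivariant map $D\to\overline{D}$ factors. Since $D^H$ is contractible for $H\in\F$, extension over cells gives an equivariant map $q':\overline{D}\to D$ and an equivariant homotopy from $q'q$ to the identity. The induced homotopy from $qq'q$ to $q$ descends to one from $qq'$ to the identity. So $q$ is an equivariant homotopy equivalence.

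We now realize the equivariant homotopy type of $\overline{D}$ one cell at a time. Suppose that $A'\subset S(V^k)$ has been constructed, and that the next cell is $G/H\times B^d$, where $H$ is the stabilizer of a unit vector $v\in V^l$. It is attached by a map $\psi:S^{d-1}\to(A')^H$, which we may take semialgebraic by triangulation and simplicial approximation. Add to $A'$ the radial projections to the unit sphere of the vectors
$$
g\cdot\Big(|y|\,\psi(y/|y|),\;(1-|y|)\,v,\;(1-|y|)\,y\otimes v\Big)\in V^k\oplus V^l\oplus(\R^d\otimes V^l),\qquad g\in G,\quad y\in B^d,
$$
the first component being $0$ for $y=0$. For $|y|<1$ the ray through this vector determines $|y|$, then $gH$, then $y$. So the new set is $A'$ with the cell attached. It is semialgebraic because compact linear groups are real algebraic.
\end{proof}

From now on all homogeneous functions are invariant, of class $\mathcal{C}^1$, and defined on some $V^k$.

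\begin{defi}
A homogeneous function $F$ is \textbf{$H$-removable} if there is a compactly supported $H$-invariant $\mathcal{C}^1$ function $b$ such that $F+b$ has no critical point.
\end{defi}

In this case $F$ has no non-zero critical point, by homogeneity, and for some $a>0$
\begin{equation}\label{gap}
|\nabla F(y)+\nabla b(y)|\geq a\,(1+|y|)\qquad\text{for all }y.
\end{equation}
It follows that $b$ can be taken smooth, and that removability survives perturbations of $F$ that are $\mathcal{C}^1$-small on the sphere. It also passes to conjugates and to subgroups of $H$.

We will spread $b$ along orbits as follows. Let $O=\Gamma\cdot o$ be an orbit of a subgroup $\Gamma\subset G$, such that the stabilizer of $o$ in $\Gamma$ is contained in $H$. Then
\begin{equation}\label{spread}
b_O(go,y)=b(g^{-1}y),\qquad g\in\Gamma,
\end{equation}
is a well-defined, smooth, compactly supported and $\Gamma$-invariant function, and every $b_O(o',\cdot)$ satisfies (\ref{gap}).

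\begin{lemma}\label{sum}
Let $F$ and $F'$ be homogeneous functions without non-zero critical points. Let $b$ be a smooth, compactly supported, $H$-invariant function such that $F+b$ has finitely many critical $H$-orbits. If $F'$ is $K$-removable whenever $K$ is the stabilizer in $H$ of a critical point of $F+b$, then $F\oplus F'$ is $H$-removable. In particular, taking $b=0$, if $F'$ is $H$-removable then so is $F\oplus F'$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$
W(y,y')=F(y)+\chi(|y'|/R)\,b(y)+F'(y').
$$
Since $|\nabla F'|$ grows linearly, for large $R$ the derivative of $W$ in $y'$ vanishes only at $y'=0$. So the critical set of $W$ is the union of the sets $O\times\{0\}$, where $O$ runs over the critical $H$-orbits of $F+b$. For each $O$ let $b_O$ be given by (\ref{spread}) for $F'$, with $\Gamma=H$. Take disjoint tubular neighborhoods of these orbits with projections $\pi_O$, and $H$-invariant cut-off functions $\chi_O$ supported in them and equal to $1$ near $O$. Add to $W$ the function
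$$
\sum_O\chi_O(y)\,\delta^2\,b_O\big(\pi_O(y),y'/\delta\big).
$$
As $\delta\to0$ it tends to zero in $\mathcal{C}^1$, with support in a fixed compact set. For small $\delta$ any critical point of the sum is thus close to some $O\times\{0\}$. But there the derivative in $y'$ is $\delta$ times $\nabla F'+\nabla b_O(\pi_O(y),\cdot)$ evaluated at $y'/\delta$, which is not zero.
\end{proof}

\begin{lemma}\label{stratum}
For every $H\in\F$ there is a homogeneous function $F$ on some $U=V^k$, smooth and without critical points away from $0$, and a smooth compactly supported function $b_0$ on $U^H$, such that $F|_{U^H}+b_0$ has no critical point.
\end{lemma}

\begin{proof}
Take $A\subset S(U)$ as in Lemma \ref{complex}. Increasing $k$, we arrange that $S(U^H)$ has dimension at least $6$ and that $A^H$ has codimension at least $3$ in it. A closed semialgebraic set is the zero set of a semialgebraic $\mathcal{C}^2$ function \cite{DM}. We apply this to the image of $A$ under a generating system of invariant polynomials, pull back and square. This gives an invariant semialgebraic $\mathcal{C}^2$ function $\rho\geq0$ with zero set $A$. Being semialgebraic, $\rho$ has finitely many critical values on $S(U)$ and on $S(U^H)$. Choose $\epsilon>0$ so that none lies in $(0,\epsilon]$.

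For $0<t\leq\epsilon$ the set $D_t=\{\rho\leq t\}\cap S(U^H)$ is a deformation retract of $D_{\epsilon}$. For small $t$ its inclusion is null-homotopic, since $A^H$ is a contractible neighborhood retract. Thus $D_{\epsilon}$ is contractible. Its boundary is homotopy equivalent to $D_{\epsilon}\smallsetminus A^H$, which is simply connected by general position. Let $f$ be a smooth invariant function on $S(U)$ that is $\mathcal{C}^1$-close to $\rho-\epsilon$, and let $F$ be its homogeneous extension. Then $0$ is a regular value of $f$ on both spheres, and $\{f\leq0\}\cap S(U^H)$ is a smooth manifold homeomorphic to $D_{\epsilon}$. By the $h$-cobordism theorem \cite{Mi} it is diffeomorphic to a disc.

Let $y_1$ be a linear coordinate on $U^H$. By the disc theorem, a diffeomorphism $\kappa$ of $S(U^H)$ isotopic to the identity takes the hemisphere $\{y_1\leq0\}$ to this disc. Then $f\circ\kappa=u\,y_1$ for a smooth positive function $u$. Using the isotopy, extend $\kappa$ to a diffeomorphism $\hat\kappa$ of $U^H$ that equals $|y|\,\kappa(y/|y|)$ for $|y|\geq1$. In that region $F\circ\hat\kappa=|y|\,u(y/|y|)\,y_1$. Interpolating with the constant $\min u$, choose a smooth positive function $\hat u$ on $U^H$ that is non-decreasing along rays and equals $|y|\,u(y/|y|)$ for $|y|\geq2$. The function $\hat u\,y_1$ has no critical point: its radial derivative is non-zero where $y_1\neq0$, and its derivative in $y_1$ is positive where $y_1=0$. Moreover $(\hat u\,y_1)\circ\hat\kappa^{-1}$ differs from $F|_{U^H}$ by a compactly supported $\mathcal{C}^1$ function. We take for $b_0$ a smooth approximation of this difference.
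\end{proof}

\begin{prop}\label{removable}
For every $H\in\I$ there is an $H$-removable homogeneous function.
\end{prop}

\begin{proof}
We use descending induction on $\dim V^H$. Take $F$ and $b_0$ from Lemma \ref{stratum}, and extend $b_0$ to a smooth, compactly supported, $H$-invariant function $b$ on $U$. The critical set of $F+b$ is compact and disjoint from $U^H$, so $F+b$ is smooth near it. By Wasserman's theorem, a perturbation of $b$ supported near this set makes it a finite union of $H$-orbits, still disjoint from $U^H$. If it is empty we are done.

Otherwise, the stabilizer $K$ in $H$ of a critical point belongs to $\I$ and is a proper subgroup of $H$. As $K=\overline{K}$ and $H=\overline{H}$, we have $\dim V^K>\dim V^H$. (In particular this case does not occur at the start of the induction.) So there is a $K$-removable function for each of the finitely many conjugacy classes of such $K$. By the last assertion of Lemma \ref{sum}, their direct sum $F'$ is $K$-removable for all these $K$. By the same lemma, $F\oplus F'$ is $H$-removable.
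\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $H_1,\dots,H_q$ represent the conjugacy classes of stabilizers in $S(V)$. Every member of $\F$ is conjugate to a subgroup of one of them. By Proposition \ref{removable} and Lemma \ref{sum}, one function $F$ on some $V^{k_0}$ is removable for all of $H_1,\dots,H_q$, by means of smooth functions $b_1,\dots,b_q$. After a perturbation, $F$ is smooth away from $0$ and has finitely many critical orbits on the sphere. Multiplying all these functions by a small constant, we may assume that their gradients are $\frac12$-Lipschitz. Fix $a>0$ such that (\ref{gap}) holds for $b_1,\dots,b_q$.

Choose $m$ and angles $\theta_1,\dots,\theta_m$ so that for every $\theta$ at least two indices $l\geq1$ satisfy
\begin{equation}\label{dense}
2\,\Big|\tan\frac{\theta-\theta_l}{2}\Big|<a.
\end{equation}
For $k>mk_0$ write $V^k=U_0\oplus U_1\oplus\dots\oplus U_m$, with $U_j=V^{k_0}$ for $j\geq1$. Put $F_j=F$ for $j\geq1$. On $U_0$ take any homogeneous function $F_0$, smooth away from $0$, with $\Lip(\nabla F_0)\leq\frac12$ and finitely many critical orbits on the sphere. Condition (\ref{dense}) is open. So we can move the angles slightly, and choose $\theta_0$, to make the finite sets
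$$
\Theta_j=\{\theta_j+2\arctan c\;|\;c\text{ is a critical value of }F_j|_{S(U_j)}\}\subset\R/2\pi\Z
$$
pairwise disjoint.

Consider the equations (\ref{tp}) for the $\mathcal{C}^1$ function $P_0(x)=\sum_jF_j(x_j)$. If $x_j\neq0$, the $j$-th equation says that $x_j/|x_j|$ is a critical point of $F_j|_{S(U_j)}$ with value $\tan\frac{\theta-\theta_j}{2}$, so that $\theta\in\Theta_j$. A solution therefore has only one non-zero component. The solutions $(x,\theta)$ form finitely many sets $O\times\{\theta_O\}$, where $O$ is a critical orbit in some $S(U_j)$.

For each such $O\subset S(U_j)$ choose an index $l\geq1$, different from $j$, that satisfies (\ref{dense}) for $\theta=\theta_O$. Some point of $O$ has its stabilizer inside one of $H_1,\dots,H_q$, so (\ref{spread}) with $\Gamma=G$ gives a function $b_O$ on $O\times U_l$. Let $\pi_O$ be the projection of a tubular neighborhood of $O$ in $S(U_j)$. Let $\chi_O:S(V^k)\to[0,1]$ be an invariant cut-off function equal to $1$ near $O$, the supports being small and pairwise disjoint. Extend $\pi_O$ and $\chi_O$ to be constant on rays, and put
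$$
B_{O,\delta}(x)=\chi_O(x)\;\delta^2|x_j|^2\;b_O\Big(\pi_O(x_j),\frac{x_l}{\delta|x_j|}\Big),\qquad P_{\delta}=P_0+\sum_OB_{O,\delta}.
$$
These functions are invariant and homogeneous. Near the unit sphere $B_{O,\delta}(x)=\delta^2c(x,x_l/\delta)$, where $c(x,w)$ is smooth, independent of $\delta$ and compactly supported in $w$, and its Hessian in $w$ has norm at most $\frac12$. On the sphere the gradient of $B_{O,\delta}$ thus tends to zero as $\delta\to0$, and its Hessian has norm at most $1$ for small $\delta$. Since the supports are disjoint away from $0$, we get $\Lip(\nabla P_{\delta})\leq\frac32$.

We claim that for small $\delta>0$ the equations (\ref{tp}) for $P_{\delta}$ have no solution in $S(V^k)\times\R/2\pi\Z$. By compactness a solution $(x,\theta)$ would be close to some $O\times\{\theta_O\}$. Then $\chi_O=1$ near $x$, and $\theta$ satisfies (\ref{dense}) for the index $l$ chosen for $O$. Put $y=x_l/(\delta|x_j|)$. After division by $\delta|x_j|\cos\frac{\theta-\theta_l}{2}$, the $l$-th equation becomes
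$$
\nabla F(y)+\nabla_yb_O\big(\pi_O(x_j),y\big)=2\tan\Big(\frac{\theta-\theta_l}{2}\Big)\,y.
$$
The left-hand side has norm at least $a(1+|y|)$, and the right-hand side at most $a|y|$. This proves the claim.

Fix such a $\delta$. It remains to make $P_{\delta}$ smooth away from $0$. Convolve it with a smooth probability density on the unitary group of $V^k$ concentrated near the identity, and average over $G$. The resulting function $P$ is invariant and homogeneous, with $\Lip(\nabla P)\leq\frac32$. It is smooth away from $0$ because the unitary group is transitive on the sphere. Its gradient is as close as we wish to that of $P_{\delta}$ on the sphere, so (\ref{tp}) still has no solution. Lemma \ref{small} now gives an element of $\Cont(V^k)$ without translated points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{solv}]
If $G$ is solvable and $V^G=0$, then $V$ is admissible by Lemma \ref{chain}, and $\tau(V)\geq\gamma(V)>0$. If $G$ is not solvable, apply Theorem \ref{main}(iii) to the representation of Lemma \ref{nonsolv}.
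\end{proof}

\end{document}
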